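\documentclass[10pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{condition}{Condition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\oQ}{\overline Q}
\newcommand{\ou}{\overline u}
\newcommand{\ot}{\overline t}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\Mon}{M_{\rm on}}
\newcommand{\Moff}{M_{\rm off}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{int}

\title{Formation of concentric rings in a reaction-diffusion system\\ with spatially distributed hysteresis}
\author{Claude}
\date{Autonomous unpublished manuscript}

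\begin{document}
\maketitle

\begin{abstract}
We prove that the Hoppensteadt--J\"ager model of bacterial growth produces concentric rings. We construct global weak solutions without any transversality assumption. For each $N$, we find an open set of parameters for which every radial weak solution forms at least $N$ rings, separated by annuli where the bacteria never grow. Hyperbolic switching curves and any ratio of the diffusion coefficients are allowed. As the growth rate tends to infinity, the rings shrink to circles. In the nondegenerate case their radii are given by a recursion of linear problems, and for narrow hysteresis we derive a spacing law.
\end{abstract}

\section{Introduction}

This paper is about the patterns generated by a reaction-diffusion system in which a relay with hysteresis acts at each point of space. Hoppensteadt and J\"ager~\cite{HJ,HJP} proposed the system to explain the following experiment. Immobile bacteria are spread evenly over a buffered agar plate, and a drop of the nutrient histidine is put at the center. The bacteria then grow in concentric rings. If $B$ is their density and $u_1,u_2$ are the concentrations of buffer and nutrient, the model reads
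\begin{equation}\label{eqHJ}
B_t=avB,\qquad u_{1t}=D_1\Delta u_1-a_1vB,\qquad u_{2t}=D_2\Delta u_2-a_2vB,
\end{equation}
with no-flux boundary conditions. The relay $v(x,t)$ switches to $1$ when $(u_1,u_2)(x,t)$ enters a set $\Mon$, switches to $0$ when it enters a set $\Moff$, and keeps its value otherwise. The standard choice (see~\cite{GTsys}) is
\begin{equation}\label{eqHyp}
\Mon=\{u_1\ge b_{\rm on}+a_{\rm on}/u_2\},\qquad \Moff=\{u_1\le b_{\rm off}+a_{\rm off}/u_2\}.
\end{equation}

The rings were reproduced numerically in~\cite{HJ,HJP}; see also~\cite{CHJ}. Existence theorems for multi-valued relays were proved in~\cite{Alt,Vis,AK}, a related model was shown to be well posed in~\cite{CW}, and formal asymptotics for a related equation were given in~\cite{IM}. Gurevich, Shamin, and Tikhomirov~\cite{GST} proved well-posedness for the genuine relay as long as the solution stays spatially transverse, and this was extended to systems in~\cite{GTsys}. That theory ends before the first ring appears, because a ring is born where the solution touches a threshold nontransversally. Beyond such a contact, a solution with a phase interface need not exist~\cite{ATU}, and spatial discretizations develop a microstructure~\cite{GTrat1,GTrat2}. The analysis of the pattern itself is named as an open problem in~\cite{GST,GTsys,CGT}. We know of no earlier proof that~\eqref{eqHJ} forms even one ring around the central disc.

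In this paper, we show that it forms arbitrarily many. We introduce weak solutions, which exist for all time and include all solutions with the genuine relay and all limits of its discretizations. We do not prove that they are unique. Instead, we prove that \emph{every} radial weak solution has rings.

The proof rests on the fact that the outer edge of a growing band cannot be switched off. To be switched off, the edge would have to be a minimum point of the buffer concentration, and the Hopf lemma excludes this. The bacteria at the edge therefore keep multiplying, and for large $a$ the band becomes a perfect sink for the buffer. The sink suppresses growth around it, so the next band starts at a positive distance. A second difficulty is that a contact with the threshold may activate an exponentially small biomass, which becomes visible at an unpredictable later time. A continuum of such contacts could destroy the pattern. We control them by analyticity in time.

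The picture of thin bands acting as sinks goes back to the supersaturation theory of Liesegang rings of Ostwald and Prager~\cite{Prager}, where it is a postulate. Here it is derived from the relay. For rigorous work on Liesegang bands in the Keller--Rubinow model, whose relay never switches off, see~\cite{HHMO,DO}.

Our results concern radial solutions, fast growth (equivalently, a large plate), and the regime in which growth is stopped by lack of buffer rather than lack of nutrient. We make no claim outside this regime.

The paper is organized as follows. Section~\ref{secSetting} contains the definitions and the main results. In Sec.~\ref{secAux}, we construct weak solutions and prove the key lemma on the edge of a band. In Sec.~\ref{secProofs}, we pass to the limit $a\to\infty$ and prove the theorems on rings. In Sec.~\ref{secGeneral}, we show that the rings survive perturbations of all the data and treat the curves~\eqref{eqHyp}.

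\section{Setting of the problem}\label{secSetting}

\subsection{Functional spaces and notation}

Let $Q=\{x\in\mathbb R^n:|x|<R\}$, $n\ge1$, and $Q_T=Q\times(0,T)$. The Petri plate is the case $n=2$. Radial functions and sets are described in the variables $(r,t)$, where $r=|x|$; in particular, a radial set is called finite if it is finite in these variables. A \emph{backward neighborhood} of $(x,t)$ is a set $U\times(t-\ep,t]$, where $U$ is a neighborhood of $x$. By $W_q^{2,1}(Q_T)$ we denote the usual anisotropic Sobolev space. We freely use maximum principles, the Hopf lemma, and interior and boundary estimates for linear parabolic equations~\cite{LSU,Lieb}. The letters $c,C$ stand for positive constants that may change from line to line.

Let $G(x,y,t)$ be the Neumann heat kernel of $Q$. For a finite measure $\mu\ge0$, set
$$
P_D\mu(x,t)=\int_{\oQ\times[0,t)}G\big(x,y,D(t-s)\big)\,d\mu(y,s).
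$$
Since $Q$ is convex, the Li--Yau inequality~\cite{LY} implies that $t^{n/2}G(x,y,t)$ is nondecreasing in $t$. Thus,
\begin{equation}\label{eqLY}
P_D\mu\le D^{-n/2}P_1\mu\qquad\text{for } D\le1.
\end{equation}

\subsection{Hysteresis and weak solutions}

Let the initial buffer concentration be a constant $\phi_1>b_{\rm off}$. We set $w=(u_1-b_{\rm off})/(\phi_1-b_{\rm off})$ and $u=u_2$, rescale $t$ and $B$, and denote by $A=vB$ the density of growing bacteria. Then~\eqref{eqHJ} becomes
\begin{equation}\label{eqMain}
\left\{
\begin{aligned}
&B_t=aA,\qquad w_t=\Delta w-aA,\qquad u_t=D\Delta u-\nu aA,\\
&w_r|_{r=R}=u_r|_{r=R}=0,\\
&B|_{t=0}=B_0,\qquad w|_{t=0}=1,\qquad u|_{t=0}=\phi(x),
\end{aligned}\right.
\end{equation}
where $a,D,B_0>0$ and $\nu\ge0$ are constants. The substitution $(x,t)\mapsto(\sqrt a\,x,at)$ shows that increasing $a$ is the same as enlarging the plate and the drop.

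The \emph{switching sets} $\Mon,\Moff$ are disjoint closed subsets of the $(w,u)$-plane. We always assume that $\Mon$ is \emph{monotone}: together with a point, it contains all points with larger or equal coordinates. Initially the relay is on exactly where $(1,\phi)\in\Mon$.

For the genuine relay, $e^{-at}A(x,t)$ is constant in $t$ between switchings. It can jump up only in $\Mon$ and down only in $\Moff$. We take these properties as the definition.

\begin{definition}\label{defSol}
Let $A$ be bounded and measurable in each $Q_T$, let $B=B_0+a\int_0^tA\,ds$ and $0\le A\le B$, and let $w,u\in W_q^{2,1}(Q_T)$ for all $q,T<\infty$ satisfy~\eqref{eqMain}. We call $(A,B,w,u)$ a \emph{weak solution} if the following hold in every open cylinder $Z=U\times(s,t)$.
\begin{enumerate}
\item If $(w,u)\in\Int\Mon$ in $Z$, then $A=B$ a.e. in $Z$. If $(w,u)\in\Int\Moff$ in $Z$, then $A=0$ a.e. in $Z$.
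\item If $(w,u)\notin\Moff$ in $Z$, then $(e^{-at}A)_t\ge0$ in $Z$. If $(w,u)\notin\Mon$ in $Z$, then $(e^{-at}A)_t\le0$ in $Z$. Both inequalities are understood in the sense of distributions.
\item If $s=0$ and $(w,u)\notin\Mon$ in $\overline Z$, then $A=0$ a.e. in $Z$.
\end{enumerate}
\end{definition}

This is a version of the completed relay of~\cite{Vis}. It is stated for $A$ instead of $v$, which makes it linear in $(A,B)$ and hence stable under weak limits.

We also use the \emph{shell approximation} with mesh $h$. The ball is divided into finitely many concentric shells of thickness at most $h$. The points of a shell share one genuine relay, whose input is the value of $(w,u)$ at the middle radius.

The final density is $B_\infty(x)=\lim_{t\to\infty}B(x,t)$.

\begin{definition}\label{defRings}
A solution \emph{has at least $N$ rings} if there are radii $0<p_1<q_1<\dots<p_N<q_N<R$ such that $B_\infty=B_0$ a.e. near all the spheres $r=p_j$ and $r=q_j$, while $\int_{p_j<|x|<q_j}(B_\infty-B_0)\,dx>0$ for all $j$.
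\end{definition}

\subsection{Assumptions}

None of the following conditions involves $a$.

\begin{condition}[switching sets]\label{cSets}
We have $\Moff=\{w\le0\}\cup\{u\le\alpha\}$ with $\alpha\ge0$. For some $\theta\in(0,1)$, the set $\Mon$ has one of two forms$:$
\begin{enumerate}
\item[\rm(A)] $\Mon=\{w\ge\theta,\ u\ge\beta\}$, where $\beta>\alpha;$
\item[\rm(B)] $\Mon=\{w>\theta,\ u\ge\gamma(w)\}$, where $\gamma:(\theta,\infty)\to(\alpha,\infty)$ is real analytic, $\gamma'<0$, and $\gamma(\theta+0)=\infty$. In this case, we set $\beta=\gamma(1)$.
\end{enumerate}
\end{condition}

Let $\ou$ solve $\ou_t=D\Delta\ou$ with the Neumann condition and $\ou|_{t=0}=\phi$. Set $K=\{(x,t):\ou(x,t)\ge\beta\}$.

\begin{condition}[drop]\label{cDrop}
The function $\phi\in C^\infty(\oQ)$ is radial and nonnegative, and $\phi'(R)=0$. For some $r_0\in(0,R)$, we have $\phi>\beta$ for $r<r_0$, $\phi<\beta$ for $r>r_0$, and $\phi'(r_0)<0$. The set $K$ is bounded and does not meet $\{r=R\}$.
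\end{condition}

From now on, $T$ is a fixed number such that $K\subset\{t<T\}$. We set $\lambda=\nu D^{-n/2}$.

\begin{condition}[nutrient supply]\label{cSupply}
Either $D\le1$ or $\nu=0$. Moreover, $\ou(x,t)>\alpha+\lambda$ whenever $(x,s)\in K$ and $s\le t\le T$.
\end{condition}

The last inequality holds for every drop if $\alpha$ and $\nu$ are small.

\begin{condition}[only in case (B)]\label{cConvex}
Either $D=1$ or $\nu=0$. Moreover, $\Delta\big(H(\ou)\big)>0$ on $K$, where $H$ is the inverse of the function $w\mapsto\gamma(w)+\nu(1-w)$.
\end{condition}

Consider the solution of the heat equation in the unit ball with initial value $1$ and boundary value $0$, and let $\omega(t)$ be its value at the center. Thus $\omega>0$ and $\omega(+0)=1$.

\begin{condition}[room for $N$ rings]\label{cRoom}
There are $t^\dagger,\delta>0$, $\theta'<\omega(t^\dagger/\delta^2)$, and an open annulus of width $2N\delta$ in $\{r_0<r<R\}$ on which $(\theta',\ou(x,t^\dagger)-\lambda)\in\Mon$.
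\end{condition}

In case (A), suppose that $\ou>\beta+\lambda$ at some point with $r>r_0$. Then Condition~\ref{cRoom} holds with any given $N$ for small $\theta$ (take $\theta'=\theta$). In Sec.~\ref{secGeneral}, we verify all the conditions in case (B) for a hyperbola, any $\theta$, and a strong Gaussian drop.

\subsection{Main results}

\begin{theorem}[global existence]\label{tExist}
For arbitrary switching sets and any radial $\phi\in C^2(\oQ)$ with $\phi'(R)=0$, problem~\eqref{eqMain} has a radial weak solution defined for all $t\ge0$.
\end{theorem}

\begin{theorem}[rings]\label{tRings}
Let Conditions~$\ref{cSets}$--$\ref{cRoom}$ hold. Then there is $a_0$ such that, for $a\ge a_0$, every radial weak solution of problem~\eqref{eqMain} has at least $N$ rings.
\end{theorem}

By an \emph{$\ep$-perturbation} of problem~\eqref{eqMain} we mean a problem of the same form with the following changes. The constants $a,D,\nu,B_0$ change by at most $\ep$. The initial functions $1$ and $\phi$ are replaced by radial functions that satisfy the Neumann condition and are $\ep$-close to them in $C^2(\oQ)$. Each switching set $M$ may change only at points $z$ with $|z|>1/\ep$ or ${\rm dist}(z,\partial M)<\ep$.

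\begin{theorem}[stability of rings]\label{tStable}
Let Conditions~$\ref{cSets}$--$\ref{cRoom}$ hold, and let $a\ge a_0$. Then there is $\ep>0$ such that every radial weak solution of every $\ep$-perturbation of problem~\eqref{eqMain} has at least $N$ rings. So does every shell approximation with mesh $h\le\ep$.
\end{theorem}

\begin{corollary}\label{corHJ}
Consider system~\eqref{eqHJ} with the switching sets~\eqref{eqHyp}. Let $D_1,D_2>0$, $0<b_{\rm off}<b_{\rm on}<\phi_1$, and $N$ be arbitrary. Then there are a radius $R$, a drop $\phi$, and a nonempty open set of positive parameters $(a,a_1,a_2,a_{\rm on},a_{\rm off},B_0)$ for which every radial weak solution has at least $N$ rings.
\end{corollary}

The remaining theorems describe the rings. Let $(A^k,B^k,w^k,u^k)$ be radial weak solutions with $a=a_k\to\infty$. We call $\rho\in(r_0,R)$ a \emph{thin ring} of this sequence if there is $\delta>0$ with two properties. First, for each $\ep>0$ and all large $k$, we have $B_\infty^k=B_0$ a.e. in $\{\ep\le|r-\rho|\le\delta\}$. Second,
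$$
\liminf_{k\to\infty}\int_{|r-\rho|<\delta}(B_\infty^k-B_0)\,dx>0.
$$

\begin{theorem}[fast growth limit]\label{tThin}
Let Conditions~$\ref{cSets}$--$\ref{cRoom}$ hold. Then some subsequence has at least $N$ thin rings, and one of the following holds for it.
\begin{enumerate}
\item There is a finite set $\mathcal R\subset(r_0,R)$ such that, outside any neighborhood of $[0,r_0]\cup\mathcal R$, we have $B_\infty^k=B_0$ for all large $k$.
\item There are infinitely many thin rings.
\end{enumerate}
\end{theorem}

We do not know whether the second alternative can occur.

To locate the rings, we define a recursion. Set $t_0=0$, and suppose that $(r_i,t_i)$, $i\le j$, are known. Let $w_j$ be the bounded function that equals $1$ for $t\le0$, vanishes on $\{r\le r_0,\ t>0\}$ and on $\{r=r_i,\ t>t_i\}$, $1\le i\le j$, and elsewhere solves the heat equation with the Neumann condition. Set
$$
u_j=\ou-\nu P_D(\Delta w_j-\partial_tw_j),\qquad
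t_{j+1}=\inf\{t>t_j:(w_j,u_j)(r,t)\in\Mon\text{ for some }r\}.
$$
We call this step \emph{regular} if $t_{j+1}<\infty$, at time $t_{j+1}$ the inclusion holds for exactly one radius $r_{j+1}$, and $(w_j,u_j)$ takes values in $\Int\Mon$ arbitrarily close to $(r_{j+1},t_{j+1})$.

\begin{theorem}[radii of the rings]\label{tRadii}
Let Conditions~$\ref{cSets}$--$\ref{cConvex}$ hold, and let the first $J$ steps be regular. Then $r_1,\dots,r_J$ are thin rings of every sequence of radial weak solutions with $a_k\to\infty$. If $t_{J+1}=\infty$, then alternative~$1$ of Theorem~$\ref{tThin}$ holds for the whole sequence with $\mathcal R=\{r_1,\dots,r_J\}$.
\end{theorem}

For the last result, consider case (A) with $D=1$ and $\nu>0$. Assume that there is $r^\dagger>r_0$ such that, for each $r\in[r_0,r^\dagger]$, the function $\ou(r,\cdot)$ reaches the level $\beta+\nu$, for the first time at $t=\tau(r)$, and $\ou_t>0>\ou_r$ at $(r,\tau(r))$. For $t<\tau(r^\dagger)$, let $W$ solve the heat equation to the right of the curve formed by the segment $\{r=r_0,\ 0<t\le\tau(r_0)\}$ and the graph $t=\tau(r)$. The conditions are $W=0$ on this curve, $W_r|_{r=R}=0$, and $W|_{t=0}=1$. Set $\sigma(r)=W_r(r,\tau(r))>0$.

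\begin{theorem}[spacing law]\label{tSpacing}
Under these assumptions and Conditions~$\ref{cSets}$--$\ref{cSupply}$, let $r_0<p<q<r^\dagger$. Then, for all small $\theta$, the radii $r_j$ increase and exceed $q$ after finitely many steps, all of which are regular. There are no other thin rings in $(r_0,q]$, and
$$
r_{j+1}-r_j=\frac{\theta}{\sigma(r_j)}\,(1+o(1)),\qquad\theta\to0,
$$
uniformly for $r_j\in[p,q]$.
\end{theorem}

Thus, the spacing equals the width of the hysteresis loop divided by the buffer gradient at the front.

\section{Auxiliary results}\label{secAux}

\subsection{Compactness and existence}

\begin{lemma}\label{lCompact}
Fix the data of problem~\eqref{eqMain}. Consider a sequence of radial weak solutions of $\ep_k$-perturbations with $\ep_k\to0$, or of shell approximations with $h_k\to0$. Then a subsequence converges to a radial weak solution of~\eqref{eqMain}. On bounded time intervals, the convergence is uniform for $w,u$ and weak-$*$ in $L_\infty$ for $A,B$.
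\end{lemma}
\proof
Since $0\le A\le B\le B_0e^{at}$, the functions $w,u$ are bounded in $W_q^{2,1}$ on bounded time intervals. This gives a convergent subsequence, and the limit satisfies~\eqref{eqMain}.

Each hypothesis in Definition~\ref{defSol} says that $(w,u)$ takes values in a certain open set. Let it hold for the limit in $Z$, and let $Z'$ be a cylinder with $\overline{Z'}\subset Z$ (in item~3, take $Z'=U'\times(0,t)$ with $\overline{U'}\subset U$). The image of $\overline{Z'}$ is a compact subset of that open set. Hence, for large $k$, the inputs of the approximating relays satisfy the same hypothesis in $Z'$, and the corresponding conclusion holds there. The conclusions are linear in $(A,B)$, so they pass to the limit.
\endproof

\proof[Proof of Theorem~$\ref{tExist}$]
The shell approximation is linear between switchings. On a bounded time interval, $(w,u)$ is bounded in a H\"older norm, however the relays switch. The parts of $\Mon$ and $\Moff$ lying in a given ball are at a positive distance from each other. Therefore, each of the finitely many relays switches finitely many times on this interval, and the approximation exists for all $t\ge0$. It remains to apply Lemma~\ref{lCompact}.
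\endproof

\subsection{A priori estimates}

In the rest of this section and in Sec.~\ref{secProofs}, Conditions~\ref{cSets}--\ref{cConvex} are assumed. We denote by $F=aA$ the consumption rate.

\begin{lemma}\label{lApriori}
Every weak solution has the following properties.
\begin{enumerate}
\item $0\le w\le1$, $\ou-\lambda\le u\le\ou$, and $\int_0^\infty\!\int_QF\,dxdt\le|Q|$.
\item $(w,u)\notin\Mon$ outside $K$.
\item $(e^{-at}F)_t\ge0$ in the open set $\{w>0\}\cap Q_T$.
\end{enumerate}
\end{lemma}
\proof
We have $F\ge0$, and $F=0$ a.e. on $\{w<0\}$. Hence $0\le w\le1$. Integrating the equation for $w$ gives the bound on $F$. The bounds on $u$ follow from $1-w=P_1F$, $\ou-u=\nu P_DF$, and~\eqref{eqLY}. Outside $K$, we have $w\le1$ and $u<\beta$, which proves item~2.

Let $E$ be the closed set of points $(x,t)$ with $t\le T$ such that $(x,s)\in K$ for some $s\le t$. By item~3 of Definition~\ref{defSol}, $F=0$ in $Q_T\setminus E$. By Condition~\ref{cSupply}, $u>\alpha$ in a neighborhood of $E$, and there $w>0$ implies $(w,u)\notin\Moff$. This proves item~3.
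\endproof

\subsection{The edge of a growing band}

Suppose that the buffer has run out at one point near the outer edge of a band. The next lemma shows that the band keeps consuming from then on, and that a thin band keeps $w$ close to zero.

\begin{lemma}\label{lEdge}
For any $\Lambda\ge1$ and $\eta\in(0,1)$, there are $c_0>0$ and $\ep_0\in(0,1/16]$, depending only on $n,\Lambda,\eta$, with the following property. Let $0<\ep\le1/16$, $2\ell\le\rho\le R-\ell$, and $t'<\ot\le\min(T,\Lambda\ell^2)$. Let a radial weak solution satisfy
$$
F=0\ \text{ for }\rho+\ep\ell<r<\rho+\ell,\ t<\ot,\qquad\quad
w(r',t')=0\ \text{ for some }r'\text{ with }|r'-\rho|\le\ep\ell.
$$
Then the following hold.
\begin{enumerate}
\item $\int_{\rho-\ep\ell}^{\rho+\ep\ell}F(r,t)\,dr\ge c_0/\ell$ for a.e. $t\in(t',\ot)$.
\item If $\ep=\ep_0$ and $a\ell^2\ge1/\ep_0$, then $w\le\eta$ for $|r-\rho|\le\ep_0\ell$ and $t'+\eta\ell^2\le t\le\ot$.
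\end{enumerate}
\end{lemma}
\proof
1. We pass to the variables $y=(r-\rho)/\ell$ and $t/\ell^2$ and replace $F,a$ by $\ell^2F,\ell^2a$. For $t\le0$, we set $w=1$ and $F=0$, which preserves item~3 of Lemma~\ref{lApriori}. Then
$$
w_t=w_{yy}+b(y)w_y-F,\qquad |y|<1,\quad t<\ot\le\Lambda,
$$
where $b=(n-1)/(y+\rho/\ell)$ and its derivatives are bounded in terms of $n$. The equation is homogeneous for $y>\ep$. Hence $w>0$ there, and $w\ge c$ for $y\in[1/4,1/2]$. Testing the equation with a cutoff function of $y$, we obtain
\begin{equation}\label{eqMass}
\int_{-\infty}^{\ot}m(t)\,dt\le C,\qquad\text{where } m(t)=\int_{-\ep}^{\ep}F(y,t)\,dy.
\end{equation}

We may assume that $t'$ is the first time at which $w$ vanishes in $[-\ep,\ep]$. For $t\in[t',\ot)$, let $Y=Y(t)$ be the largest $y\in[-\ep,\ep]$ at which $w$ has vanished up to time $t$. Let $S=S(t)\le t$ be the first time at which $w(Y,\cdot)=0$. Then
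$$
w>0\quad\text{in }(Y,1)\times(-\infty,t].
$$
By Lemma~\ref{lApriori}, we can change $F$ on a null set so that, for each $y$, the function $e^{-as}F(y,s)$ is nondecreasing and left-continuous in $s<\ot$ until the first zero of $w(y,\cdot)$. Therefore,
\begin{equation}\label{eqMono}
F(y,s)\le F(y,S)\le e^{-a(t-S)}F(y,t)\qquad\text{for } Y<y<1,\ s\le S.
\end{equation}

2. We claim that, for $0<\delta\le3/4$,
\begin{equation}\label{eqFlux}
m(t)\ge c\,e^{a(t-S)}\,\delta^{-2}\int_{Y+\delta/4}^{Y+3\delta/4}w(y,S-\delta^2)\,dy.
\end{equation}
Let $g$ solve $g''+bg'=-F(\cdot,S)$ in $(Y,Y+\delta)$ and vanish at the endpoints. Then $g\ge0$, and~\eqref{eqMono} gives
$$
g'(Y)\le C\int_Y^{Y+\delta}F(y,S)\,dy\le Ce^{-a(t-S)}m(t).
$$
Again by~\eqref{eqMono}, $w+g$ is a nonnegative supersolution of the homogeneous equation in $(Y,Y+\delta)$ up to time $S$. The Dirichlet heat kernel $G_0$ of this interval satisfies $G_0(y,z,\delta^2)\ge c(y-Y)\delta^{-2}$ for $y\le Y+\delta/2$ and $z$ in the middle half of the interval. Hence, for such $y$,
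$$
w(y,S)+g(y)\ge c(y-Y)\,\delta^{-2}\int_{Y+\delta/4}^{Y+3\delta/4}w(z,S-\delta^2)\,dz.
$$
The function $w(\cdot,S)$ is nonnegative, belongs to $C^1$, and vanishes at the interior point $Y$. So $w_y(Y,S)=0$. Dividing by $y-Y$ and letting $y\to Y$, we get~\eqref{eqFlux}.

3. For $\delta=3/4$, the interval of integration in~\eqref{eqFlux} contains $[1/4,1/2]$. Thus $m(t)\ge c_0e^{a(t-S(t))}$, which proves assertion~1. The functions $Y$ and $S$ are constant on $[S(t),t]$. Integrating over this interval and using~\eqref{eqMass}, we also obtain
\begin{equation}\label{eqRecent}
t-S(t)\le a^{-1}\log(1+Ca).
\end{equation}

4. Suppose that assertion~2 fails. Then there are solutions $w^k$ with $\ep=\ep_k\to0$ and $a=a_k\to\infty$, and points $(y_k,s_k)$ with $|y_k|\le\ep_k$ and $t_k'+\eta\le s_k\le\ot_k$, at which $w^k>\eta$. We shift time so that $s_k=0$. Then~\eqref{eqFlux} and~\eqref{eqRecent} hold for $t\in(-\eta,0)$.

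For fixed $\delta$ and large $k$, the functions $w^k$ are uniformly Lipschitz in $[\delta/8,7/8]\times(-\infty,0]$. Hence we may replace $Y$ by $0$ and $S$ by $t$ in the integral in~\eqref{eqFlux}, with an error that tends to zero. Integrating in $t$ and using~\eqref{eqMass} and $0\le w^k\le1$, we find
$$
\limsup_{k\to\infty}\int_{-\eta}^0\frac1\delta\int_{\delta/4}^{3\delta/4}w^k(y,t)\,dydt\le C\delta.
$$
Since $Fw\ge0$, the local energy inequality bounds $w^k_y$ in $L_2((-3/4,3/4)\times(-\eta,0))$. It follows that $\limsup_k\int_{-\eta}^0w^k(0,t)\,dt\le C\sqrt\delta$ for all small $\delta$. So this integral tends to zero.

Each $w^k$ is a subsolution of the homogeneous equation. In $(0,1/2)\times(-\eta,0]$, we compare it with the solution that equals $w^k(0,t)$ for $y=0$ and equals $1$ on the rest of the parabolic boundary. We do the same for $y<0$. This gives
$$
\limsup_{k\to\infty}w^k(y,t)\le C_\eta|y|\qquad\text{for } 0<|y|<1/2,\ -\eta/2\le t\le0.
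$$
By the local maximum estimate for nonnegative subsolutions, for each small $d>0$,
$$
\limsup_{k\to\infty}w^k(y_k,0)\le Cd^{-3}\limsup_{k\to\infty}\int_{-d^2}^0\int_{-d}^dw^k\,dydt\le CC_\eta d.
$$
This contradicts $w^k(y_k,0)>\eta$.
\endproof

\section{Proof of the main results}\label{secProofs}

\subsection{Passage to the limit}

Consider radial weak solutions with $a_k\to\infty$. By Lemma~\ref{lApriori}, we may pass to a subsequence for which $F^kdxdt$ converges weakly to a measure $\mu$ on $\oQ\times[0,T]$. In this section, $w$ and $u$ denote the functions
$$
w=1-P_1\mu,\qquad u=\ou-\nu P_D\mu,
$$
defined at every point. They are upper semicontinuous subsolutions of the respective heat equations, and they are smooth solutions outside $\supp\mu$. Their values at time $t$ depend only on the part of $\mu$ strictly before $t$. The semigroup property gives $w(x,t)\le\int_QG(x,y,s)w(y,t-s)\,dy$. Letting $s\to0$, we see the following.
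\begin{equation}\label{eqBack}
\begin{gathered}
\text{If $w$ is bounded above by a continuous function a.e. in a backward}\\
\text{neighborhood of a point, then this bound holds at the point.}
\end{gathered}
\end{equation}

We introduce the \emph{contact set} and its shadow:
$$
\cC=\{(x,t):(w,u)(x,t)\in\Mon\},\qquad \cS=\{(x,t):(x,s)\in\cC\text{ for some }s\le t\}.
$$
Both are compact, since $\Mon$ is closed and monotone. Moreover, $\cC\subset K$, and $w\ge\theta$ on $\cC$.

\begin{lemma}\label{lLimit}
\begin{enumerate}
\item We have $0\le w\le1$, $\ou-\lambda\le u\le\ou$, and $(w^k,u^k)\to(w,u)$ in $L_1(Q_T)$.
\item If a compact set does not meet $\cS$, then $(w^k,u^k)\notin\Mon$ and $F^k=0$ near it for large $k$. In particular, $\supp\mu\subset\cS$. If $X\subset\oQ$ is compact and $X\times[0,T]$ does not meet $\cC$, then $B^k_\infty=B_0$ near $X$ for large $k$.
\item $(w,u)\notin\Int\Mon$ a.e. in $Q_T$.
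\item If $(\rho,s)\in\supp\mu$, $s<T$, and $\eta>0$, then, for large $k$, $w^k$ has a zero with $|r-\rho|<\eta$ and $t<s+\eta$.
\end{enumerate}
\end{lemma}
\proof
1. The kernel of $P_D$ is nonnegative and lower semicontinuous. Hence
\begin{equation}\label{eqUsc}
\limsup w^k(z_k)\le w(z),\qquad\limsup u^k(z_k)\le u(z)\qquad\text{whenever } z_k\to z.
\end{equation}
Together with Lemma~\ref{lApriori}, this gives the bounds and shows that $(w^k-w)^+\to0$ in $L_1$. Also, $\int_{Q_T}(1-w^k)=\int_{Q_T}(T-t)F^k$ converges to $\int(T-t)\,d\mu=\int_{Q_T}(1-w)$. So $w^k\to w$ in $L_1$. The same argument applies to $u^k$.

2. By~\eqref{eqUsc} and the monotonicity of $\Mon$, any limit of points where $(w^k,u^k)\in\Mon$ belongs to $\cC$. There are no such points with $t\ge T$. It remains to use item~3 of Definition~\ref{defSol}.

3. On the set where $(w^k,u^k)\in\Int\Mon$, we have $F^k\ge a_kB_0$. Hence its measure tends to zero, and the claim follows from assertion~1.

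4. Let $U=\{|r-\rho|<\eta\}$, where $s+\eta<T$. If $w^k>0$ in $U\times[0,s+\eta)$, then Lemma~\ref{lApriori} yields
$$
|Q|\ge\int_0^{s+\eta}\!\!\int_UF^k\,dxdt\ge e^{a_k\eta/2}\int_0^{s+\eta/2}\!\!\int_UF^k\,dxdt.
$$
The last integral is bounded away from zero, so this is impossible for large $k$.
\endproof

\subsection{Permanent sinks and the central disc}

\begin{lemma}\label{lPerm}
Let $(\rho,s)\in\supp\mu$, $r_0\le\rho<R$, and $s<s'\le T$. Suppose that, for some $\ell>0$, there is no contact for $\rho<r\le\rho+\ell$, $t\le s'$. Then $w(\rho,t)=0$ for $s<t\le T$. Moreover, there is no contact for $|r-\rho|\le\delta$, $t\ge s'$, where $\delta>0$ depends only on $\rho$, $s'-s$, and the data.
\end{lemma}
\proof
Call $\ot\in[s',T]$ admissible if, for some $\ell>0$, there is no contact for $\rho<r\le\rho+\ell$, $t\le\ot$. Fix such $\ot$ and a small $\ell$. By assertions 2 and 4 of Lemma~\ref{lLimit}, assertion~2 of Lemma~\ref{lEdge} applies to $w^k$ with any $\eta>0$, provided that $k$ is large. In view of~\eqref{eqBack}, we get $w(\rho,t)=0$ for $s<t\le\ot$. Since $w\le1$ is a subsolution, comparison on each side of the sphere $r=\rho$ gives
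\begin{equation}\label{eqLip}
w(r,t)\le C|r-\rho|\qquad\text{for } s'\le t\le\ot,
\end{equation}
where $C$ depends on $\rho$ and $s'-s$, but not on $\ot$ or $\ell$. Choose $\delta<\theta/C$.

Let $t^*$ be the supremum of the admissible times. By~\eqref{eqBack}, inequality~\eqref{eqLip} holds up to $t^*$ inclusive. So there is no contact for $|r-\rho|\le\delta$, $s'\le t\le t^*$, and $t^*$ is admissible. If $t^*<T$, then slightly larger times are admissible too, because $\cC$ is closed. Hence $t^*=T$.
\endproof

\begin{lemma}\label{lDisc}
We have $w=0$ for $r\le r_0$, $0<t\le T$. There is no contact for small $t>0$.
\end{lemma}
\proof
1. Since $F^k\le a_kB_0e^{a_kt}$, we have $w^k>0$ for $t<t_k^0:=a_k^{-1}\log(1+1/B_0)$. At points with $r<r_0$, the pair $(w^k,u^k)$ starts in $\Int\Mon$, so that $F^k=a_kB_0e^{a_kt}$ for small $t$. By Lemma~\ref{lApriori}, this equality persists up to $t_k^0$. Thus $\int_0^{t_k^0}F^kdt=1$ for $r<r_0$, and the restriction of $\mu$ to $\{t=0\}$ dominates the Lebesgue measure on $\{r<r_0\}$. In particular, $(r_0,0)\in\supp\mu$, and $w\to0$ as $t\to0$ locally uniformly in $\{r<r_0\}$.

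2. By Condition~\ref{cDrop}, there is $L$ such that $r\le r_0+Lt$ on $K$ for small $t$. We apply Lemma~\ref{lEdge} with $\rho=r_0$, $\ot=\ell^2$, $\Lambda=1$, and $\eta<\min(\theta,1/4)$. If $\ell$ is small, then $L\ell^2<\ep_0\ell$, and for large $k$ the hypotheses hold with $t'<\ell^2/4$. We conclude that $w(r,\ell^2)\le\eta<\theta$ for $|r-r_0|\le L\ell^2$. Hence there is no contact with $r\ge r_0$ and small $t>0$.

3. By Lemma~\ref{lPerm}, $w(r_0,t)=0$ for $0<t\le T$. By step~1 and the maximum principle, $w=0$ for $r<r_0$ as well.
\endproof

\subsection{Contact points}

Let $T^*$ be the supremum of those $\ot\le T$ for which $\cC\cap\{0<t\le\ot\}$ is finite. By Lemma~\ref{lDisc}, $T^*>0$. We call $\rho>r_0$ a \emph{ring} if $(\rho,s)\in\supp\mu$ for some $s<T^*$. The smallest such $s$ is its \emph{birth time}. Since $\supp\mu\subset\cS$, each ring is the radius of a contact point at or before its birth. The converse may fail, and we do not assume that a ring is born at the moment of contact.

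Only finitely many rings are born before any $\ot<T^*$, and Lemma~\ref{lPerm} applies to each of them. Hence, for $t<T^*$, the function $w$ vanishes on the central disc and on each ring after its birth, and it solves the heat equation elsewhere. The set where $w$ vanishes grows with time. Comparing $w(x,t+h)$ with $w(x,t)$, we see that
\begin{equation}\label{eqDecr}
w\text{ is nonincreasing in }t\text{ for }t<T^*.
\end{equation}

We set $\Phi=\min(w-\theta,u-\beta)$ in case (A) and $\Phi=w-H(\ou)$ in case (B). In case (B), Condition~\ref{cConvex} gives $u=\ou-\nu(1-w)$. So in both cases contact means $\Phi\ge0$, and $\Phi>0$ means $(w,u)\in\Int\Mon$.

\begin{lemma}\label{lNondeg}
Let $(\rho,\ot)\in\cC$ with $0<\ot\le T^*$, and let finitely many rings be born before $\ot$. Then $w,u$ are smooth in a backward neighborhood of this point, and at the point the following holds.
\begin{enumerate}
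\item[\rm(A)] $w=\theta$, $u=\beta$, and $w_r>0>u_r$. Moreover, $w(r,\ot)-\theta$ has the sign of $r-\rho$ for all $r$.
\item[\rm(B)] $\Phi=\Phi_r=0$ and $\Phi_{rr}<0$.
\end{enumerate}
\end{lemma}
\proof
Since $w(\rho,\ot)>0$, we have $\rho>r_0$, and $\rho$ is not a ring born before $\ot$. This gives the smoothness. We use repeatedly that $\cC$ has no interior points with $0<t<T^*$.

(B) We have $\Phi\le0$ in a backward neighborhood of the point. Hence $\Phi=\Phi_r=0$ at the point. By~\eqref{eqDecr} and Condition~\ref{cConvex},
$$
\Phi_{rr}=\Delta\Phi=w_t-\Delta\big(H(\ou)\big)<0.
$$

(A) Suppose that $w>\theta$ at the point. Then $u\le\beta$ in a backward neighborhood, with equality at the point. The strong maximum principle gives $u\equiv\beta$ there, so that the whole neighborhood consists of contact points. This is impossible. Thus $w=\theta$ at this point, and likewise at all earlier contact points with $t>0$.

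Let $r_*(t)$ be the largest of $r_0$ and the rings born before $t$. We claim that, for $0<t\le\ot$,
\begin{equation}\label{eqShape}
w(r,t)<\theta\ \text{ for } r\le r_*(t),\qquad w_r(r,t)>0\ \text{ for } r_*(t)<r<R.
\end{equation}
Between the jumps of $r_*$, these properties are preserved by the maximum principle for $w$ and for $w_r$. They hold until the first jump by Lemma~\ref{lDisc}. Suppose that $r_*$ jumps to $\rho'$ at time $s$. There was a contact at radius $\rho'$ at some time $\le s$, so $w(\rho',s)\le\theta$ by~\eqref{eqDecr}. Hence $w(\cdot,s)$ does not exceed $\theta$ on $[0,\rho']$ and increases on $[\rho',R]$. The strong maximum principle now gives~\eqref{eqShape} after time $s$, which proves the claim.

By~\eqref{eqShape}, $w_r(\rho,\ot)>0$ and $w(r,\ot)-\theta$ has the sign of $r-\rho$. By~\eqref{eqDecr}, $w>\theta$ for $r>\rho$, $t\le\ot$. In this region, $u\le\beta$, and $u$ is not identically $\beta$ near $(\rho,\ot)$. Therefore $u(\rho,\ot)=\beta$, and the Hopf lemma gives $u_r(\rho,\ot)<0$.
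\endproof

\begin{lemma}\label{lFinite}
If there are finitely many rings, then $T^*=T$ and $\cC\cap\{t>0\}$ is finite.
\end{lemma}
\proof
1. Choose $s\in(0,T^*)$ larger than all the birth times. Let $\Omega$ be $Q$ with the closed central disc and the rings removed. Let $\hat w$ be the solution, for all $t>s$, of the heat equation in $\Omega$ with initial value $w(\cdot,s)$, zero values on the removed set, and the Neumann condition for $r=R$. Let $\hat u$ solve the Neumann problem for $\hat u_t=D\Delta\hat u-\nu\hat\mu$ with initial value $u(\cdot,s)$, where $\hat\mu=\Delta\hat w-\hat w_t$. Then $(\hat w,\hat u)=(w,u)$ in $\Omega\times(s,T^*]$.

These functions are real analytic in $\Omega\times(s,\infty)$. Indeed, $\hat w$ is given by a self-adjoint semigroup, so it extends holomorphically to ${\rm Re}\,t>s$ with values in $W_2^1(Q)$. Hence $\hat\mu$ is holomorphic with values in the dual space. By Duhamel's formula, so is $\hat u$. For $x\in\Omega$, the function $f=\hat u(x,t+i\xi)$ then satisfies the elliptic equation $D\Delta f+f_{tt}+f_{\xi\xi}-f_t=0$, and its solutions are analytic. The same argument applies to $\hat w$ and $\ou$.

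2. By Lemma~\ref{lNondeg}, there are finitely many contact points at time $T^*$. Let $(\rho,T^*)$ be one of them. Take any smooth pair $(\tilde w,\tilde u)$ that is defined near this point and coincides with $(w,u)$ for $t\le T^*$. Define $\tilde\Phi$ from this pair by the same formula as $\Phi$, and set, for a small $\delta>0$,
$$
g(t)=\max_{|r-\rho|\le\delta}\tilde\Phi(r,t).
$$
By Lemma~\ref{lNondeg}, for $t$ near $T^*$, the maximum is attained at a single point. This point is defined by $\tilde w-\theta=\tilde u-\beta$ in case (A) and by $\tilde\Phi_r=0$ in case (B). By the implicit function theorem, $g$ is smooth, and it is analytic for the pair $(\hat w,\hat u)$. In the latter case $g\not\equiv0$, since otherwise there would be infinitely many contact points before some $\ot<T^*$. The Taylor series of $g$ at $T^*$ is the same for all pairs. Thus,
\begin{equation}\label{eqOrder}
g\text{ has a zero of finite order at }T^*\text{ for every such pair.}
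\end{equation}
In particular, contact points do not accumulate at $(\rho,T^*)$ from earlier times. By compactness, $\cC\cap\{0<t\le T^*\}$ is finite.

It remains to exclude $T^*<T$. Since $\cC$ is closed, it suffices to show that there is no contact with $t>T^*$ near each contact point $(\rho,T^*)$. This will contradict the definition of $T^*$.

3. We decrease $\delta$ so that $r_0<\rho-2\delta$, $2\delta\le\rho\le R-2\delta$, and $\rho$ is the only contact radius in $[\rho-2\delta,\rho+2\delta]$ up to time $T^*$. Choose $\ot\in(T^*,T)$ so close to $T^*$ that all contact points in this interval with $t\le\ot$ satisfy $|r-\rho|<\delta/16$. Let $\mu'$ be the restriction of $\mu$ to $\{|r-\rho|\le\delta,\ T^*\le t\le\ot\}$. Set
$$
d=P_1\mu',\qquad\tilde w=w+d,\qquad\tilde u=u+\nu P_D\mu'.
$$
The measure $\mu-\mu'$ vanishes near $(\rho,T^*)$, so $(\tilde w,\tilde u)$ is a pair as in step~2.

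Write $\tau=t-T^*$. We claim that every contact point near $(\rho,T^*)$ with $\tau\ge0$ satisfies
\begin{equation}\label{eqParab}
(r-\rho)^2+d(r,t)\le C\tau.
\end{equation}
In case (B), this follows from $0\le\Phi=\tilde\Phi-d\le C\tau-c(r-\rho)^2-d$. In case (A), the inequalities $\tilde u\ge\beta$ and $\tilde u_r<0$ give $r-\rho\le C\tau$. Then $\tilde w-d\ge\theta$ and $\tilde w_r>0$ give $|r-\rho|+d\le C\tau$. This proves~\eqref{eqParab}. Since $\supp\mu\subset\cS$, the measure $\mu'$ is also supported in the region $(r-\rho)^2\le C\tau$ for small $\tau$.

4. Suppose that $(\rho,T^*)\in\supp\mu$. By Lemma~\ref{lLimit}, assertion~1 of Lemma~\ref{lEdge} applies with $\ell=\delta$, $\ep=1/16$, and $t'$ below any given number larger than $T^*$. Passing to the limit, we see that the mass of $\mu'$ in the time interval $[T^*,T^*+\tau/2]$ is at least $c\tau$. For $s\in[\tau/2,\tau]$, the average of $G(x,\cdot,s)$ over a centered sphere at distance $O(\sqrt\tau)$ from $x$ is at least $c/\sqrt\tau$. Therefore,
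$$
d(r,T^*+\tau)\ge c\sqrt\tau\qquad\text{for }(r-\rho)^2\le C\tau.
$$
For small $\tau>0$, this is incompatible with~\eqref{eqParab}. So there is no contact.

5. Suppose that $(\rho,T^*)\notin\supp\mu$. Then $\mu'$ vanishes for small $\tau$, and $(w,u)=(\tilde w,\tilde u)$ near the point. By~\eqref{eqOrder}, $g$ has a constant nonzero sign for small $\tau>0$. A positive sign contradicts assertion~3 of Lemma~\ref{lLimit}. Hence $g<0$, and again there is no contact.
\endproof

\subsection{Formation of rings}

\proof[Proof of Theorem~$\ref{tThin}$]
1. Let $\rho$ be a ring with birth time $s$, and let $s<s'<T^*$. There are finitely many contact points with $0<t\le s'$. By Lemma~\ref{lPerm}, there are none near $\rho$ afterwards. Hence, for small $\delta$, $\rho$ is the only contact radius in $[\rho-\delta,\rho+\delta]$. Assertion~2 of Lemma~\ref{lLimit} gives the first property of a thin ring. The second one follows from $B_\infty^k-B_0\ge\int_0^TF^kdt$ and $(\rho,s)\in\supp\mu$.

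2. If there are infinitely many rings, we obtain alternative~2. Otherwise, Lemmas~\ref{lFinite} and~\ref{lLimit} give alternative~1, with $\mathcal R$ the set of radii of the contact points with $t>0$. It remains to count the rings in this case, in which $T^*=T$.

Divide the annulus of Condition~\ref{cRoom} into $N$ open annuli of width $2\delta$. Note that $t^\dagger<T$, since $\ou\ge\beta$ there at time $t^\dagger$. Suppose that one of these annuli contains no ring. Then $w$ solves the heat equation in it. Comparison in a ball of radius $\delta$ shows that $w\ge\omega(t^\dagger/\delta^2)>\theta'$ on its middle sphere at time $t^\dagger$. By continuity, $w>\theta'$ on the nearby spheres. Since $u\ge\ou-\lambda$, all of them belong to $\cC$, which contradicts Lemma~\ref{lFinite}. Thus there are at least $N$ rings.
\endproof

\proof[Proof of Theorem~$\ref{tRings}$]
We prove slightly more. For $a\ge a_0$, every radial weak solution admits radii $0<p_1<q_1<\dots<p_N<q_N<R$ such that, for all $j$,
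\begin{equation}\label{eqStrict}
(w,u)\notin\Mon\ \text{ on }\{r=p_j\text{ or }q_j\}\times[0,T],\qquad\int_0^T\!\!\int_{p_j<|x|<q_j}F\,dxdt>0.
\end{equation}
Here $(w,u)$ and $F$ refer to the solution itself. There is no activation after time $T$, so~\eqref{eqStrict} implies that the solution has at least $N$ rings.

If the claim is false, there are solutions with $a_k\to\infty$ for which it fails. Pass to a subsequence as above and choose $N$ rings $\rho_1<\dots<\rho_N$. By step~1 of the previous proof and Lemma~\ref{lLimit}, \eqref{eqStrict} holds with $p_j=\rho_j-\delta$ and $q_j=\rho_j+\delta$ for small $\delta$ and large $k$. This is a contradiction.
\endproof

\subsection{Radii and spacing}

\proof[Proof of Theorem~$\ref{tRadii}$]
Consider any subsequential limit. Suppose that, for some $j\le J$, the contact points with $0<t\le t_j$ are exactly $(r_i,t_i)$, $1\le i\le j$, and that each $r_i$ is a ring born at $t_i$. This is true for $j=0$. By Lemma~\ref{lFinite}, $T^*$ exceeds every time $\ot<T$ up to which the contact set in $\{t>0\}$ is finite. Hence the next contact time, if there is one, is larger than $t_j$ and smaller than $T^*$. Up to that time $(w,u)=(w_j,u_j)$, so it equals $t_{j+1}$.

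If $j<J$, the only contact radius at this time is $r_{j+1}$. If $(r_{j+1},t_{j+1})$ were not in $\supp\mu$, the equality $(w,u)=(w_j,u_j)$ would hold a little longer. Since the step is regular, this would contradict assertion~3 of Lemma~\ref{lLimit}. Hence $r_{j+1}$ is a ring born at $t_{j+1}$, which completes the induction.

Thus $r_1,\dots,r_J$ are rings. The measure $\mu$ before time $\min(t_{J+1},T)$ does not depend on the subsequence. By Lemma~\ref{lPerm}, neither do the numbers $\delta$ in the definition of a thin ring. So the conclusion holds for the whole sequence. If $t_{J+1}=\infty$, there are no further contact points, and the last assertion follows from Lemma~\ref{lLimit}.
\endproof

\proof[Proof of Theorem~$\ref{tSpacing}$]
In this proof, the constants do not depend on $\theta$ or $j$.

1. Let $\tau_\theta(r)$ be the first time at which $\ou(r,\cdot)$ reaches $\beta+\nu(1-\theta)$. By the implicit function theorem, $\tau_\theta\to\tau$ in $C^\infty[r_0,r^\dagger]$ as $\theta\to0$, and $\tau,\tau'>0$. Since $u_j=\ou-\nu(1-w_j)$, a point of the graph of $\tau_\theta$ is a contact point if $w_j\ge\theta$ there. If $w_j>\theta$, then $(w_j,u_j)\in\Int\Mon$ there.

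Suppose that the first $j$ steps are regular, $r_0<\dots<r_j\le q$, and $t_j=\tau_\theta(r_j)$ if $j\ge1$. Comparison with the Dirichlet problem in $\{r>r_j\}$, started at $t=0$, gives $w_j\ge c(r-r_j)$ for $t\le T$. Hence $t_{j+1}<\infty$. By the previous proof, Lemma~\ref{lNondeg} applies at time $t_{j+1}$. It shows that there is exactly one contact radius $r_{j+1}>r_j$, and $(w_j,u_j)=(\theta,\beta)$ there. Writing $\delta_r=r_{j+1}-r_j$ and $\delta_t=t_{j+1}-t_j$, we obtain
$$
\delta_r\le C\theta,\qquad t_{j+1}=\tau_\theta(r_{j+1}).
$$
Indeed, $t_{j+1}\ge\tau_\theta(r_{j+1})$ because $u_j=\beta$, and strict inequality would give an earlier contact by~\eqref{eqDecr}. The same comparison for $w_j-\theta$ in $\{r>r_{j+1}\}$ gives $\partial_rw_j\ge c$ at the contact point. Finally, $\theta=w_j(r_{j+1},t_{j+1})\le C\delta_r/\sqrt{\delta_t}\le C\sqrt{\delta_r}$, so that $\delta_r\ge c\theta^2$.

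2. We show that the step is regular. In $\{r>r_j,\ t>t_j\}$, consider the bounded function
$$
V=2(t-t_j)\,\partial_tw_j+(r-r_j)\,\partial_rw_j.
$$
It satisfies $V_t-\Delta V=(n-1)r_jr^{-2}\partial_rw_j\ge0$. It vanishes for $r=r_j$, is nonnegative for $t=t_j$, and is at least $-C(t-t_j)$ for $r=R$. Comparison with a harmonic function gives $V\ge-C(t-t_j)(r-r_j)$. Since $\delta_t\ge(1-C\theta)\tau_\theta'(r_{j+1})\delta_r$, we have at $r=r_{j+1}$
$$
\frac{d}{dr}\,w_j(r,\tau_\theta(r))\ge\Big(1-\frac{\tau_\theta'\,\delta_r}{2\delta_t}\Big)\partial_rw_j-C\theta>0
$$
for small $\theta$. Thus the step is regular. Since $\delta_r\ge c\theta^2$, the radii exceed $q$ after finitely many steps. By Lemmas~\ref{lNondeg} and~\ref{lPerm} and the maximum principle, $w<\theta$ inside each ring at all times after its birth. So there are no other rings in $(r_0,q]$.

3. Define $W^\theta$ in the same way as $W$, with $\tau_\theta$ in place of $\tau$, and extend it by zero to the left of the curve. For $t\le t_{j+1}$, we have $0\le w_j\le\theta$ on the curve and to its left, and $w_j$ solves the heat equation to its right. Hence $W^\theta\le w_j\le W^\theta+\theta$.

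Let $r_j\in[p,q]$. Near this part of the curve, the derivatives of $W^\theta$ are bounded uniformly in $\theta$, and $\sigma_j:=W_r^\theta(r_j,t_j)=\sigma(r_j)+o(1)$. Also, $c\delta_r\le\delta_t\le C\delta_r\le C\theta$. Therefore, in the rectangle $r_j<r<r_j+\sqrt\theta$, $t_j<t\le t_{j+1}$, the function $z=w_j-\sigma_j(r-r_j)$ satisfies
$$
|z|\le C\theta,\qquad|z_t-\Delta z|\le C,\qquad z|_{r=r_j}=0.
$$
The boundary Lipschitz estimate on the scale $\sqrt{\delta_r}$ yields
$$
|\theta-\sigma_j\delta_r|=|z(r_{j+1},t_{j+1})|\le C\delta_r\big(\theta/\sqrt{\delta_r}+\sqrt{\delta_r}\big)\le C\theta^{3/2}.
$$
This is the spacing law.
\endproof

\section{Some generalizations}\label{secGeneral}

We now remove the special form of the switching sets and the restrictions relating $D$ and $\nu$.

\proof[Proof of Theorem~$\ref{tStable}$]
Suppose that there are weak solutions of $\ep_k$-perturbations, or shell approximations with mesh $\ep_k$, that do not have $N$ rings, where $\ep_k\to0$. By Lemma~\ref{lCompact}, a subsequence converges to a radial weak solution of~\eqref{eqMain}. This solution satisfies~\eqref{eqStrict}. Both properties in~\eqref{eqStrict} are stable under this convergence. So, for large $k$, bacteria grow in each annulus $p_j<r<q_j$, and no relay near the spheres $r=p_j,q_j$ is activated up to time $T$.

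Since $\max\ou(\cdot,T)<\beta$, there is a point $(w^*,u^*)\notin\Mon$ with $w^*>1$ and $u^*>\max\ou(\cdot,T)$. For large $k$, this point lies outside the perturbed set $\Mon$ as well. The maximum principle gives $w^k\le w^*$ and $u^k\le u^*$ for all $t\ge T$. By monotonicity, no relay is activated after time $T$. Hence the $k$th solution has at least $N$ rings, which is a contradiction.
\endproof

\proof[Proof of Corollary~$\ref{corHJ}$]
1. In the variables $(w,u)$, the sets~\eqref{eqHyp}, extended beyond positive concentrations, are
$$
\Mon=\{w>\theta,\ u\ge\kappa/(w-\theta)\},\qquad\Moff=\{w\le0\}\cup\{u\le0\}\cup\{wu\le\kappa'\}.
$$
Here $\theta=(b_{\rm on}-b_{\rm off})/(\phi_1-b_{\rm off})\in(0,1)$, and $\kappa,\kappa',\nu$ are positive multiples of $a_{\rm on}$, $a_{\rm off}$, $a_2/a_1$. We first take $\kappa'=\nu=0$. This is case (B) with $\alpha=\lambda=0$, $H(u)=\theta+\kappa/u$, and $\beta=\kappa/(1-\theta)$. We choose $\kappa$ so that $\beta=e^{-L}$, where $L$ is large.

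2. Let $\phi$ be $e^{-r^2/4}$ multiplied by a smooth nonincreasing cutoff function that equals $1$ for $r\le R-2$ and $0$ for $r\ge R-1$. Then $r_0=2\sqrt L$, and $\ou$ is nonincreasing in $r$. As $R\to\infty$, the function $\ou$ converges on compact sets, together with its spatial derivatives, to
$$
U(r,t)=(1+Dt)^{-n/2}\exp\Big(-\frac{r^2}{4(1+Dt)}\Big).
$$
Choose $T$ and $R'$ such that $U(0,T)<\beta$ and $U(R',t)<\beta$ for $t\le T$. For large $R$, the monotonicity in $r$ and the maximum principle give $K\subset\{r<R',\ t<T\}$. So Condition~\ref{cDrop} holds. Condition~\ref{cSupply} holds because $\ou>0$ for $t>0$. Condition~\ref{cConvex} holds for large $R$ because $\Delta(1/U)>0$.

3. Set $\theta'=(1+\theta)/2$ and $t^\dagger=1/D$, and choose $\delta$ so large that $\omega(t^\dagger/\delta^2)>\theta'$. This $\delta$ does not depend on $L$. We have $(\theta',u)\in\Mon$ for $u\ge2\beta$. For large $L$, the inequality $U(r,t^\dagger)>2\beta$ holds on $2\sqrt L\le r\le\sqrt{7L}$. Hence Condition~\ref{cRoom} holds with the given $N$ if we choose first $L$ and then $R$ large enough.

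4. Fix $B_0>0$ and $a\ge a_0$. All the problems with small positive $\kappa'$ and $\nu$, and with $a,\kappa,B_0$ close to the chosen values, are $\ep$-perturbations of this one. It remains to apply Theorem~\ref{tStable}.
\endproof

\end{document}
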